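\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact low-temperature boundary between rings and chains
of magnetic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the low-temperature boundary between the ``ring'' and the
``chain'' state of $N$ dipolar hard spheres in a magnetic field. All
positions and moments are free and the interaction is not truncated.
For $5\le N\le13$, and for all sufficiently large $N$, we prove that
both isomers are stable up to the field at which their energies cross.
We obtain the intercept and slope of their coexistence line and the
limiting shapes of the response functions. The slope is negative for
six particles but positive for large $N$, where the entropy of the ring
exceeds that of the chain asymptotically by
$2\pi\sqrt{N/(6\zeta(3)+1)}$.
\end{abstract}
\maketitle

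A cluster with two competing isomers is the simplest setting in which a
finite system imitates a first-order phase transition. Borrmann
{\em et al.}~\cite{Borrmann} studied a tunable example: six magnetite
spheres which form a ring in weak fields and a chain in strong fields
\cite{Jund}. Their Monte Carlo ``phase diagram'', restricted to
temperatures above 50~K, shows a critical field that falls on heating.
Later finite-temperature results rest on simulations \cite{Hucht,Ronti}
or on two-isomer models which assume equal vibrational contributions
\cite{Deceptive}.

More is known at zero temperature. Energies of ideal rings and chains
have been compared with and without a field
\cite{Jund,Prokopieva,Yoon}, and the tilting of the moments in a ring
has been analyzed \cite{Kun}. Schmidt proved that tangential moments
are optimal on a {\em fixed} regular polygon \cite{Schmidt}. C\^ote
{\em et al.} constructed chain and ring critical points for soft cores
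\cite{Cote}. The elasticity of rings of magnets has also been studied
\cite{Hall,Hoang}; in particular, Hall, Vella and Goriely found the
continuum bending stiffness and the in-plane modes \cite{Hall}. These
works do not give the entropy difference between the isomers in a field,
which decides the direction of the phase boundary.

Here we calculate this difference exactly in the low-temperature limit,
as a function of the particle number. We will show that the falling
critical field found for six particles is not a general property of the
ring--chain transition.

The model consists of $N$ hard spheres of diameter $\sigma$ with moments
$\mu\vec m_i$, $|\vec m_i|=1$. We measure lengths in $\sigma$, energies
and $k_{\rm B}T$ in $\mu^2/\sigma^3$, and the field $b\hat z$ in
$\mu/\sigma^3$. For $r_{ij}\ge1$ the energy is
\begin{equation}
E=-\sum_{i<j}\vec m_i\cdot{\sf T}_{ij}\vec m_j-bM,\qquad
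{\sf T}_{ij}=\frac{3\hat r_{ij}\hat r_{ij}-1}{r_{ij}^3},\qquad
M=\sum_i m_{i,z}.
\end{equation}
The chain consists of touching spheres, with axis and moments along
$\hat z$. Its energy and the forces at its contacts are
\begin{equation}
E_{\rm C}=-W-Nb,\qquad W=2\sum_{p=1}^{N-1}\frac{N-p}{p^3},\qquad
f_j=6\sum_{i\le j<l}\frac1{(l-i)^4}.
\end{equation}
The ring is a regular polygon of unit side perpendicular to $\hat z$.
Its moments are $\cos\gamma\,\hat t_j+\sin\gamma\,\hat z$, where
$\hat t_j$ is the tangent. With $x=\pi/N$ we abbreviate sums around the
ring by
\begin{equation}
\langle F\rangle=\sum_{p=1}^{N-1}\frac{F}{r^3},\qquad
\alpha=px,\quad s=\sin\alpha,\quad c=\cos\alpha,\quad r=\frac{s}{\sin x},
\end{equation}
and set $A=\langle1+c^2\rangle$, $h=\langle2+c^2\rangle$. The local
field is $A\cos\gamma\,\hat t_j+(b-\langle1\rangle\sin\gamma)\hat z$,
which equals $A\vec m_j$ if $\sin\gamma=b/h$. By symmetry the forces are
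then radial. They are balanced by a contact force $f$, which follows
from the homogeneity of the dipolar energy:
\begin{equation}
E_{\rm R}=-\frac{NA}2-\frac{Nb^2}{2h},\qquad
f=\tfrac32\left(A\cos^2\gamma-\langle1\rangle\sin^2\gamma\right).
\end{equation}
The two energies cross at the field $b_N$, where the moments differ by
$\Delta M$:
\begin{equation}
b_N=h\left[1-\sqrt{1-\frac{NA-2W}{Nh}}\right],\qquad
\Delta M=N\left(1-\frac{b_N}h\right).
\label{bN}
\end{equation}

Our results are the following. They hold for $5\le N\le13$ and for all
$N$ above some $N_0$.

(i) For $0<b\le b_N$ both isomers are nondegenerate local minima. That
is, all contact forces are positive, and the Hessian at closed contacts
is positive definite up to translations and rotations about $\hat z$.

(ii) Let $Z_{\rm R}$ and $Z_{\rm C}$ be the configurational partition
functions per unit volume of small fixed neighbourhoods of the two
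isomers. As $T\to0$ they are equal on the line
\begin{equation}
b=b_N+\frac{\Delta S}{\Delta M}\,T+O(T^2),\qquad
e^{\Delta S}=\frac4{N^2}\,\frac{\prod_jf_j}{f^N}\,
\frac{\det H_{\rm C}}{\sqrt{\det H_{\rm R}}},
\label{line}
\end{equation}
where the determinants, given explicitly below, are taken at $b_N$.

(iii) For six particles $b_6=0.172$ and the slope is $-0.11$. For
$N\to\infty$,
\begin{equation}
b_N\sim\frac{\pi^2}{3N},\qquad
\Delta S\sim2\pi\sqrt{\frac N{6\zeta(3)+1}},\qquad
\frac{\Delta S}{\Delta M}\sim\frac{2\pi}{\sqrt{(6\zeta(3)+1)N}}>0 .
\label{large}
\end{equation}

We begin with the stability of the chain, which holds for every $N$.
The two transverse directions decouple. In either of them let $\phi_i$
be the tilt of moment $i$, and $\psi_j$ the tilt of the bond from $j$ to
$j+1$. For a pair $i<l$ with $p=l-i$, let $\bar\psi$ and $V$ be the mean
and the variance of the $p$ bond tilts between them. To second order the
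distance is $p(1-V/2)$, so the energy changes by
\begin{equation}
Q_{\rm C}=\sum_{i<l}Q_{il}+\frac b2\|\phi\|^2,\qquad
Q_{il}=\frac1{p^3}\left[3\Big(\frac{\phi_i+\phi_l}2-\bar\psi\Big)^2
+\frac{(\phi_l-\phi_i)^2}4-3V\right].
\label{QC}
\end{equation}
We denote by $H_{\rm C}$ the matrix of $2Q_{\rm C}$, of order $2N-1$.

Put $g_j=\phi_{j+1}-\phi_j$ and $\eta_j=\psi_j-(\phi_j+\phi_{j+1})/2$,
and keep the first square in $Q_{il}$ only for $p=1$. Since
$V=p^{-2}\sum_{j<j'}(\psi_j-\psi_{j'})^2$, the negative terms contain
$(\psi_{j+n}-\psi_j)^2$ with weight at most $3\kappa_n$, where
$\kappa_n=\sum_{p>n}(p-n)p^{-5}$. We have $3\kappa_1<0.137$. Also
$\kappa_n\le1/(12n^3)$, because the second difference of $p^{-3}$ exceeds
$12p^{-5}$. From
$\psi_{j+1}-\psi_j=(g_{j+1}/2+\eta_{j+1})+(g_j/2-\eta_j)$ for $n=1$, and
from convexity and the Schwarz inequality for $n\ge2$,
\begin{align*}
\sum_j(\psi_{j+1}-\psi_j)^2&\le\|g\|^2+4\|\eta\|^2,\\
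\sum_j(\psi_{j+n}-\psi_j)^2&\le\sum_i(\phi_{i+n}-\phi_i)^2
+4n\|g\|\,\|\eta\|+4\|\eta\|^2 .
\end{align*}
For $n\ge2$ the first term on the right is absorbed by the second term of
$Q_{il}$. Summing the others over $n$ gives
\begin{equation}
\sum_{i<l}Q_{il}\ge0.113\|g\|^2-0.645\|g\|\,\|\eta\|+2.24\|\eta\|^2
\ge\frac{\|g\|^2+\|\eta\|^2}{20}.
\label{coer}
\end{equation}
Hence $H_{\rm C}$ is positive definite for $b>0$.

The same proof applies to periodic deformations of an infinite chain. At
wave number $2y$, with amplitudes $\Phi$ and $\Psi$, their zero-field
energy per site is $q^0/4$, where
\begin{equation}
q^0(y)=2\sum_{p\ge1}\frac{3(\Phi\cos py-d^0\Psi)^2+\Phi^2\sin^2py
-3[1-(d^0)^2]\Psi^2}{p^3},\qquad d^0=\frac{\sin py}{p\sin y}.
\end{equation}
By Eq.~(\ref{coer}), $q^0\ge{\rm const}\cdot y^2(\Phi^2+\Psi^2)$ for
$0\le y\le\pi/2$, with a positive constant.

For the ring we put $\epsilon=\tan\gamma$ and write
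$\delta\vec m_j=\cos\gamma\,[\phi_j\hat n_j+\theta_j(\hat z-\epsilon\hat t_j)]$,
with $\hat n_j$ the outward normal. Bond $j$ tilts outward by $\psi_j$
and upward by $\chi_j$. Including the Lagrange multipliers $A$ and $f$,
the second-order energy is
\begin{equation}
Q_{\rm R}=\frac A2\sum_j|\delta\vec m_j|^2-\frac f2\sum_j(\psi_j^2+\chi_j^2)
-\sum_{j<l}\big(\delta\vec m_j{\sf T}\delta\vec m_l
+\delta\vec m_j{\sf T}'\vec m_l+\vec m_j{\sf T}'\delta\vec m_l
+\vec m_j{\sf T}''\vec m_l\big),
\label{QR}
\end{equation}
where ${\sf T}'$ and ${\sf T}''$ are the first- and second-order changes
of ${\sf T}_{jl}$. For the pair $j$, $l=j+p$ we use the chord direction
$\hat e$, its outward normal $\hat\nu$, and $\hat z$. Then
$\hat t_{j,l}=c\hat e\pm s\hat\nu$ and
$\hat n_{j,l}=\mp s\hat e+c\hat\nu$. If the chord changes by
$r(\lambda\hat e+\bar\psi\hat\nu+\bar\chi\hat z)$, the components that
contribute are
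\begin{align*}
r^3{\sf T}':\quad&ee=-6\lambda,\quad \nu\nu=zz=3\lambda,\quad
e\nu=3\bar\psi,\quad ez=3\bar\chi,\\
r^3{\sf T}'':\quad&ee=12\lambda^2-6\bar\psi^2-6\bar\chi^2,\quad
\nu\nu=\tfrac92\bar\psi^2+\tfrac32\bar\chi^2-6\lambda^2,\\
&zz=\tfrac32\bar\psi^2+\tfrac92\bar\chi^2-6\lambda^2,\quad
ez=-12\lambda\bar\chi .
\end{align*}

Different Fourier modes decouple. We take
$(\phi_j,\theta_j)=(\Phi\cos2kxj,\Theta\sin2kxj)$, and likewise
$(\psi_j,\chi_j)$ with amplitudes $(\Psi,X)$ and $j+\frac12$ in place of
$j$. Define
\begin{equation}
C=\cos k\alpha,\quad K=\sin k\alpha,\quad
d_j=\frac{\sin j\alpha}{r\sin jx},\quad
u=\frac{d_{k-1}+d_{k+1}}2,\quad v=\frac{d_{k-1}-d_{k+1}}2 .
\end{equation}
Adding up the bonds along a chord whose midpoint has phase $\vartheta$
gives $\bar\psi=u\Psi\cos\vartheta$, $\lambda=-v\Psi\sin\vartheta$ and
$\bar\chi=d_kX\sin\vartheta$. Equation~(\ref{QR}) becomes
$Q_{\rm R}=\frac N4q\cos^2\gamma$, with
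$q=q_\parallel+q_\perp+\epsilon q_1+\epsilon^2q_2$ and
\begin{align}
q_\parallel&=\big\langle3(C\Phi-u\Psi)^2+(c^2-s^2)K^2\Phi^2+6scKv\,\Phi\Psi
-\tfrac32(1+c^2)(1-u^2+4v^2)\Psi^2\big\rangle,\label{qin}\\
q_\perp&=\big\langle3(C\Theta-cd_kX)^2+(c^2-C^2)\Theta^2
-\tfrac32(1+c^2)(1-d_k^2)X^2\big\rangle,\label{qout}\\
q_1&=\big\langle2sK\Phi(3d_kX-2cC\Theta)
+6v\Psi[(2+c^2)C\Theta-4cd_kX]\big\rangle,\\
q_2&=\big\langle2(1+c^2)K^2\Theta^2+6cCd_k\Theta X+\tfrac32(1-3d_k^2)X^2
+\tfrac32(1-u^2+4v^2)\Psi^2\big\rangle .\label{q2}
\end{align}
All summands are symmetric under $p\to N-p$. Closure of the ring removes
$X$ at $k=0$ and $\Psi$ at $k=\pm1$. We fix the rotation about $\hat z$
by $\Psi=0$ at $k=0$. Let $P_k=P_{N-k}$ be the determinant of the
symmetric matrix of $q$ in the remaining amplitudes. There are $4N-4$
coordinates, and the $N$ true in-plane angles of the moments are
$\phi_j\cos\gamma$. Therefore
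\begin{equation}
\det H_{\rm R}=(\cos\gamma)^{6N-8}\prod_{k=0}^{N-1}P_k .
\label{HR}
\end{equation}

We now show that $q$ is positive definite. The values in
Table~\ref{tab} give $\epsilon<0.03$ for $b\le b_N$ and $5\le N\le13$.
For large $N$ we have $A=4\zeta(3)+O(x^2\ln N)$ and
$W=2N\zeta(3)-\pi^2/3+O(x)$. This yields the first relation in
Eq.~(\ref{large}), and $\epsilon=O(x)$. In both cases $f>0$. We will
also use $\langle1\rangle\le\sum_pr^{-2}=\frac13(N^2-1)\sin^2x<3.29$.

For $k=0$, $q=3\langle1\rangle\Phi^2+h\Theta^2$. The mode $k=1$ contains
the tilt of the whole ring. With $D=\Theta-X$ it reads
\begin{equation}
q=a_1(\Phi^2+\epsilon^2X^2)+2\epsilon a_2\Phi X
+(3\langle c^2\rangle+\epsilon^2a_3)D^2
+2\epsilon D\big[(a_3+3\langle c^2\rangle)\epsilon X
-2\langle s^2c^2\rangle\Phi\big],
\label{k1}
\end{equation}
where $a_1=\langle3-2s^2-2s^4\rangle$, $a_2=\langle s^2+2s^4\rangle$ and
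$a_3=2\langle1-c^4\rangle$. Since
$\langle s^4\rangle=(1+\cos x)\sin^2x$, for $N\ge5$ we find
\[
a_1-a_2=\langle3c^2-4s^4\rangle\ge6-14\sin^2x>1.1,\qquad
3\langle c^2\rangle>3.9 .
\]
The square of the bracket in Eq.~(\ref{k1}) is at most
$110(\Phi^2+\epsilon^2X^2)$. As $110\epsilon^2<1.1\times3.9$, the form is
positive definite for $\epsilon>0$. For $N=4$, by contrast, $a_1<a_2$, and
a weak field destabilizes the perpendicular orientation.

For $2\le k\le N/2$ we first bound the field terms. We need $|d_j|\le1$,
an inequality of the type used by L\"uk\H{o} \cite{Luko}. It suffices to
take $j,p\le N/2$. Concavity of
$t\mapsto\ln\sin\min(e^t,\pi/2)$ then gives
$|\sin jpx|\sin x\le\sin jx\sin px$, as required. Next,
$v=r^{-1}\sum_n\sin nx\,\sin nkx$, where $n=1-p,3-p,\ldots,p-1$. Thus $v$
vanishes for nearest neighbours, and otherwise $|v|\le s/(1+|c|)$.
Finally, $(2+c^2)^2+16c^2\le\frac{25}4(1+|c|)^2$. Writing
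$I^2=\Phi^2+\Psi^2$ and $J^2=\Theta^2+X^2$, we obtain
\begin{equation}
|q_1|\le\big(2\sqrt{13}\times3.29+15\times1.29\big)IJ\sin x<44\,IJ\sin x,
\qquad q_2\ge-5\langle1\rangle J^2 .
\label{field}
\end{equation}
For $\epsilon<0.03$ it is therefore enough that the eigenvalues of the
two $2\times2$ forms $q_\parallel$ and $q_\perp$ exceed
$0.66\sin x+0.015$. For $N\le13$ their entries are sums of at most six
distinct terms. For example, $N=6$, $k=2$ gives
\[
q_\parallel=2.769\Phi^2-4.802\Phi\Psi+4.452\Psi^2,\qquad
q_\perp=3.039\Theta^2-4.863\Theta X+3.928X^2 .
\]
Table~\ref{tab} lists the results of evaluating these sums. Every entry
meets the condition, which proves (i) for $5\le N\le13$.

\begin{table}[h]
\caption{Crossing field $b_N$, stiffness $h$, and lower bounds on the
smallest eigenvalue of $q_\parallel+q_\perp$ for each $2\le k\le N/2$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccccccc}
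$N$&5&6&7&8&9&10&11&12&13\\ \hline
$b_N$&0.129&0.172&0.190&0.195&0.194&0.190&0.184&0.177&0.170\\
$h$&6.30&6.62&6.80&6.92&6.99&7.04&7.08&7.11&7.13\\ \hline
$k=2$&1.2&1.0&0.7&0.5&0.4&0.3&0.3&0.2&0.2\\
$k=3$&&2.0&1.9&1.6&1.2&1.0&0.8&0.7&0.6\\
$k=4$&&&&2.4&2.2&1.9&1.6&1.3&1.1\\
$k=5$&&&&&&2.6&2.4&2.1&1.9\\
$k=6$&&&&&&&&2.7&2.6
\end{tabular}
\end{ruledtabular}
\end{table}

For large $N$ we compare the ring with the infinite chain at $y=kx$. For
$p\le N/2$, and uniformly in $k$, both $r/p$ and $c$ are $1+O(\alpha^2)$,
both $d_k$ and $u$ are $d^0+O(\alpha^2)$, and $v=O(\alpha)$. The field
terms are $O(x^2)$. Hence
\begin{equation}
q=q^0(kx;\Phi,\Psi)+q^0(kx;\Theta,X)+O(x^2\ln N)(I^2+J^2).
\label{compare}
\end{equation}
The relative error is $O(k^{-2}\ln N)$, so $q$ is positive for
$\ln N<k\le N/2$.

The modes $2\le k\le\ln N$ require a cancellation of the logarithm.
Write $d_j=\tau_je_j$, where
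\[
e_j=\frac{\sin j\alpha}{js},\qquad
\tau_j=\frac{j\sin x}{\sin jx}=1+\frac{(j^2-1)x^2}6+O(j^4x^4),
\]
and let $u_0,v_0$ be formed from the $e_j$ as $u,v$ are from the $d_j$.
If every $d_j$ is replaced by $e_j$ and all amplitudes are set to one,
the expressions inside the brackets of Eqs.~(\ref{qin}) and (\ref{qout})
become, respectively,
\begin{equation}
\frac{s^3}2\frac{d^2}{d\alpha^2}\frac{u_0^2-2v_0^2-1}s,\qquad
\frac{s^3}2\frac{d^2}{d\alpha^2}\frac{e_k^2-1}s .
\label{total}
\end{equation}
Both follow by differentiation. For the first one uses
$su_0'=-kcv_0$, $sv_0'=sK-cv_0$, $C=u_0-kv_0$ and $cK=s(ku_0-v_0)$.
After division by $s^3$ they are trigonometric polynomials, with integrals
$k^2/3$ and $(k^2-1)/3$ over $[0,\pi]$. The sums $x\sum_p$ approximate
these integrals to within $x$ times a power of $k$.

Now set $\tau_{k\pm1}=\bar\tau\pm\delta$, so that
$u=\bar\tau u_0-\delta v_0$, $v=\bar\tau v_0-\delta u_0$ and
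$\delta=O(kx^2)$. Every term of $q_\parallel$ linear in $\delta$ contains
$v_0$ or $sK$, both $O(k^2\alpha^2)$. The terms involving $\delta$
therefore sum to $o(x^2)$. On the lines $\Phi=\bar\tau\Psi$ and
$\Theta=\tau_kX$, the remaining terms are those of Eq.~(\ref{total}),
plus $\frac32A(\bar\tau^2-1)\Psi^2$ and $\frac32A(\tau_k^2-1)X^2$. On
these lines, uniformly in $k\le\ln N$,
\begin{equation}
q_\parallel=[\Gamma k^2+o(1)]x^2\Psi^2,\qquad
q_\perp=[\Gamma(k^2-1)+o(1)]x^2X^2,\qquad \Gamma=2\zeta(3)+\tfrac13 .
\label{soft}
\end{equation}
The constant $\Gamma$ agrees with the bending stiffness of
Ref.~\cite{Hall}. The squares of the deviations $\Phi-\bar\tau\Psi$ and
$\Theta-\tau_kX$ have coefficients tending to $6\zeta(3)$. Their cross
terms with $\Psi$ and $X$ have coefficients $O(k^2x^2\ln N)$, so
completing the squares changes Eq.~(\ref{soft}) only by $o(x^2)$.
Likewise $\epsilon q_1=o(x^2)(I^2+J^2)$, and
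\[
q_2=6\zeta(3)[\Theta^2-(\Theta-X)^2]+o(1)(I^2+J^2).
\]
The negative part of $\epsilon^2q_2$ is absorbed by the stiff deviation
$\Theta-\tau_kX$. Thus $q\ge{\rm const}\cdot x^2(I^2+J^2)$, and (i) is
proved.

We turn to the thermodynamics. As in the superposition method
\cite{Wales}, we integrate over each basin separately, here using the bond
vectors as coordinates. By (i), the energy grows linearly with the gap at
each contact and quadratically with the angles. A contact with force $f$
thus contributes $T/f$, and the angular integrals are Gaussian.
Corrections of order $T^{1/2}$ are odd in the angles and vanish.

The $N!$ labellings of the chain cancel the Gibbs factor. The ring has
two senses of circulation, each with a rotation angle of range $2\pi/N$.
The normalized $k=0$ mode of $\psi$ is $\sqrt N$ times this angle. The
$\delta$-function that closes the ring supplies $N^{-1/2}$ from the $k=0$
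mode of $\chi$, and $2/N$ from the $k=\pm1$ modes of $\psi$. These factors
multiply to $8\pi/N^2$. Up to relative errors $O(T)$, Laplace's method
gives
\begin{equation}
Z_{\rm C}=\frac{T^{N-1}(2\pi T)^{2N-1}}{\det H_{\rm C}\prod_jf_j}\,
e^{-E_{\rm C}/T},\qquad
Z_{\rm R}=\frac{8\pi}{N^2}\,
\frac{T^N(2\pi T)^{2N-2}}{f^N\sqrt{\det H_{\rm R}}}\,e^{-E_{\rm R}/T}.
\label{Z}
\end{equation}
Both prefactors are proportional to $T^{3N-2}$, because the extra contact
of the ring is offset by its free rotation. This is why the slope is
finite. Put $b=b_N+T\xi$ and $z=\Delta S-\xi\Delta M$. Within each basin
the variance of $M$, and the shift of its mean from the value at the
minimum, are $O(T)$. Hence $Z_{\rm R}/Z_{\rm C}=e^z[1+O(T)]$, uniformly
for bounded complex $\xi$. This proves (ii).

Equation~(\ref{Z}) also holds if $1/T$ is multiplied by a complex number
near one, so by Cauchy's formula it may be differentiated. The
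susceptibility $\chi_M$ and the configurational heat capacity $C_b$
derived from $Z_{\rm R}+Z_{\rm C}$ therefore obey
\begin{equation}
T\chi_M\to\frac{(\Delta M)^2}{4\cosh^2(z/2)},\qquad
C_b\to3N-2+\frac{(z-\Delta S)^2}{4\cosh^2(z/2)} .
\end{equation}
The partition function has zeros at $z=(2n+1)\pi i+O(T)$. These are the
familiar two-state forms \cite{Borgs}, now with every parameter
determined by the Hamiltonian. The crest of $\chi_M$ follows the
coexistence line. The heat capacity instead has two crests separated by a
valley at $b=b_N$, in keeping with the warning of Ref.~\cite{Deceptive}
about identifying transitions by humps.

For six particles Eq.~(\ref{bN}) gives $b_6=0.17184$ and
$\Delta M=5.844$. The contact forces are $f=6.1525$, $f_1=f_5=6.482$,
$f_2=f_4=6.955$ and $f_3=7.029$. Under reversal of the chain,
$H_{\rm C}$ splits into blocks of order six and five, with determinants
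$59.74$ and $43.74$. Equations~(\ref{qin})--(\ref{q2}) give
$P_0=49.82$, $P_1=0.06240$, $P_2=39.57$ and $P_3=72.14$, so that
$\sqrt{\det H_{\rm R}}=147.3$. We obtain $e^{\Delta S}=0.519$,
$\Delta S=-0.66$, and the slope $-0.11$. For the particles of
Ref.~\cite{Borrmann} the units are $195$~G and $2200$~K, and the line
starts as $33.5~{\rm G}-(0.010~{\rm G/K})\,T$. The sign of the slope
agrees with their simulation. Their critical field, near $50$~G, refers
to a soft core with an additional attraction.

It remains to evaluate $\Delta S$ for large $N$. Since
$f_j=6\zeta(3)+O(j^{-2}+(N-j)^{-2})$ and $f=6\zeta(3)+O(x^2\ln N)$, the
contact forces contribute $O(1)$. By Eqs.~(\ref{k1}) and (\ref{soft}),
each ring mode with $k\le\ln N$ has $|\ln P_k|=O(\ln N)$. For the other
modes the relative errors in Eq.~(\ref{compare}) have a bounded sum.
Hence
\begin{equation}
\tfrac12\ln\det H_{\rm R}=\sum_{k=1}^{N-1}\ln\det q^0(kx)+O(\ln^2N).
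\label{detR}
\end{equation}

To remove the ends of the chain, we add a variable $\psi_N$ and continue
all variables periodically. The form
$Q_{\rm per}=\sum_{i=1}^N\sum_{p\ge1}Q_{i,i+p}+\frac b2\|\phi\|^2$ is
diagonal in $k$. We compare it with $Q'=Q_{\rm C}+\eta_N^2+g_N^2$. Adding
$\eta_N^2$ doubles the Hessian determinant. Adding the rank-one term
$g_N^2$ multiplies it by a factor between $1$ and $1+4/b$. By
Eq.~(\ref{coer}), both $Q'$ and $Q_{\rm per}$ are at least
$R=(\|g\|^2+\|\eta\|^2)/20+\frac b2\|\phi\|^2$.

Apart from $\eta_N^2+g_N^2$, the difference of the two forms consists of
$\min(p,N)$ terms $Q_{i,i+p}$ for each $p$. Each is bounded in modulus by
a constant times
\[
p^{-3}\Big[(\phi_{i+p}-\phi_i)^2
+p^{-1}\sum_{j=i}^{i+p-1}(\psi_j-\phi_i)^2\Big].
\]
In the Gaussian measure $e^{-R}$ this bracket has mean $O(p)$. Thus
$-U\le Q_{\rm per}-Q'\le U$ for a nonnegative form $U$ with
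\[
{\rm tr}\,R^{-1}U=O\Big(\sum_p\min(p,N)\,p^{-2}\Big)=O(\ln N).
\]
We apply the concavity bound
$\ln\det Y_1-\ln\det Y_2\le{\rm tr}\,Y_2^{-1}(Y_1-Y_2)$ in both
directions and obtain, at $b=b_N$,
\begin{equation}
\ln\det H_{\rm C}=\sum_{k=0}^{N-1}\ln\det\big[q^0(kx)+b_N\Phi^2\big]
+O(\ln N).
\label{detC}
\end{equation}

Let $\Lambda(y)$ be the minimum of $q^0$ over $\Psi$ at $\Phi=1$. The
term $k=0$ in Eq.~(\ref{detC}) is $O(\ln N)$. Subtracting
Eq.~(\ref{detR}) cancels the extensive parts and leaves
\begin{equation}
\Delta S=\sum_{k=1}^{N-1}\ln\left[1+\frac{b_N}{\Lambda(kx)}\right]
+O(\ln^2N).
\label{sum}
\end{equation}
We have $\Lambda(y)=\Lambda(\pi-y)$, and Eq.~(\ref{coer}) gives
$\Lambda\ge0.4\sin^2y$. At $\Phi=1$ and $\Psi=(\sin y)/y$,
\[
q^0=6\zeta(3)(1-\Psi^2)+y^3\sum_{p\ge1}F''(py),\qquad
F(t)=\frac{\sin^2t}{t^3}-\frac1t .
\]
Since $F'(0)=-1/3$, this is $\Gamma y^2+o(y^2)$. At this point
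$\partial q^0/\partial\Psi=O(y^2\ln y)$, while the second derivative tends
to $12\zeta(3)$. Hence $\Lambda\sim\Gamma y^2$. In the variable
$t=kx/\sqrt{b_N}$, Eq.~(\ref{sum}) is a Riemann sum with spacing
$O(N^{-1/2})$, dominated by the integrable function
$\ln(1+{\rm const}/t^2)$. Therefore
\[
\Delta S\sim\frac{N\sqrt{b_N}}\pi\int_{-\infty}^\infty
\ln\Big(1+\frac1{\Gamma t^2}\Big)dt=2N\sqrt{\frac{b_N}\Gamma},
\]
which completes the proof of (iii).

Equation~(\ref{sum}) shows the mechanism. The field pulls the chain taut
and suppresses of order $\sqrt N$ of its bending modes. The ring has
almost no net moment and keeps these fluctuations. For large $N$ this
outweighs the logarithmic entropy cost of closing the ring.

These results have definite limits. They concern the relative weight of
two basins, and we have not proved that no third isomer lies lower.
Numerical work supports the two-state picture for six particles
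\cite{Borrmann} and finds the ring to be the zero-field ground state for
$4\le N\le13$ \cite{Messina}. For large $N$, multi-strand structures are
lower \cite{Yoon,Messina}, so Eq.~(\ref{large}) compares metastable
states. We have not determined $N_0$. For a given $N$ between $13$ and
$N_0$, (ii) holds whenever $q$ is positive definite, a finite check that
we have not carried out. Finally, $T\to0$ is taken at fixed $N$. For
$N=6$, tilting the ring by a small angle $X$ costs only $0.004X^2$, a
scale of about $9$~K for the particles of Ref.~\cite{Borrmann}. The linear
law should not be extrapolated to the much higher temperatures simulated
there.

In conclusion, we have obtained the low-temperature ring--chain boundary
of dipolar hard spheres from the microscopic Hamiltonian, without
simulation or adjustable parameters. The calculation includes a proof of
stability against all coupled motions of positions and moments. The
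direction of the boundary depends on the size of the aggregate: near the
crossing field, heating favours the chain for six particles and the ring
for many.

\end{document}
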